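# Quantum cluster positivity by residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Davison's theorem that the Laurent coefficients of cluster monomials in a skew-symmetric quantum cluster algebra are positive, of Lefschetz type and of pure parity. Each coefficient is the character of an explicit space of alternating polynomials, taken modulo the radical of a residue pairing. The Lefschetz operator is a first-order differential operator. The proof uses Cauchy's theorem, division of polynomials, the Hodge star of linear algebra and representations of $\mathfrak{sl}_2$.

## 1. Introduction

### 1.1. The theorem

Put $v=q^{1/2}$, $[a]_+=\max(a,0)$ and $[h]=(v^h-v^{-h})/(v-v^{-1})$. Write ${e\brack j}$ for the corresponding symmetric Gaussian binomial coefficient.

A *quantum seed* $(M,\tilde B)$ consists of the following data.

- An integer $\ell\times m$ matrix $\tilde B=(b_{ij})$ whose top $m\times m$ block is skew-symmetric. Its columns are $b^1,\dots,b^m$.
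- A toric frame $M$. Thus the elements $M(y)$, $y\in\mathbb Z^\ell$, form the basis of a quantum torus in an ambient skew field, and $M(y)M(y')=v^{\Lambda(y,y')}M(y+y')$ for a skew form $\Lambda$.

We require $\tilde B^T\Lambda=(I_m\ 0)$, that is,
$$\Lambda(b^k,y)=y_k\qquad(1\le k\le m).\tag{1}$$
Mutation at $k\le m$ gives the seed $(M',\tilde B')$ with
$$b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\ b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise.}\end{cases}\tag{2}$$
Its frame satisfies $M'(y)=M(y)$ when $y_k=0$, and
$$M'(\varepsilon_k)=M(-\varepsilon_k+[b^k]_+)+M(-\varepsilon_k+[-b^k]_+),$$
where $\varepsilon_k$ is the $k$th unit vector. From cluster theory we use only that mutation is a well-defined involution on quantum seeds [BZ, §§3–4]. A *cluster monomial* is an element $M_0(y)$, where $M_0$ is the frame of some seed and $y_1,\dots,y_m\ge0$.

**Theorem 1** (Davison [D, Theorem 2.4]). *Let $Y$ be a cluster monomial and $(M,\tilde B)$ any seed in the same mutation class. Then $Y$ is a finite sum $\sum_y a_y(v)M(y)$. Each $a_y$ is of Lefschetz type, meaning a sum of quantum integers $[h]$ with $h\geq1$, and contains only even or only odd powers of $v$. In particular, each nonzero $a_y$ equals $q^{-\deg(b)/2}\,b(q)$ for some $b\in\mathbb N[q]$.*

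### 1.2. Earlier proofs

Positivity at $v=1$ is due to Lee and Schiffler [LS], and to Gross, Hacking, Keel and Kontsevich [GHKK] in the skew-symmetrizable case. Special cases of quantum positivity were proved by Kimura and Qin [KQ], Efimov [E], and Davison, Maulik, Schürmann and Szendrői [DMSS].

Davison's proof of Theorem 1 uses quivers with potential, derived equivalences, vanishing cycles, monodromic mixed Hodge modules and the decomposition theorem. Davison and Mandel [DM] reproved positivity and parity without potentials, and did so for all quantum theta functions. They use scattering diagrams and the cohomological integrality theorem of Donaldson–Thomas theory, and obtain the Lefschetz property only in acyclic cases.

More recently, Tang [T] proved positivity in skew-symmetrizable rank three, relying on a companion manuscript for the mutation-acyclic case. I have not seen that manuscript, nor the work on quantum theta functions cited as [Tan26] in [FL]. The only earlier proof of the whole of Theorem 1 that I know is [D].

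### 1.3. What is new

To a skew-symmetric integer matrix $Q=(b_{ij})_{0\le i,j\le m}$ and a vector $d\in\mathbb N^m$, Section 3 attaches a finite-dimensional graded vector space $V(Q,d)$ with an operator $L$ of degree $2$. The degrees that occur in $V(Q,d)$ all have the same parity. For a graded space $V$, put $\operatorname{ch}V=\sum_i(\dim V^i)v^i$.

Given $\tilde B$ and $g\in\mathbb Z^\ell$, let $Q(\tilde B,g)$ be the top block of $\tilde B$, bordered by $b_{00}=0$ and $b_{i0}=g_i=-b_{0i}$ for $1\le i\le m$.

**Theorem 2.** *For $Y$ and $(M,\tilde B)$ as in Theorem 1, there is $g\in\mathbb Z^\ell$ such that, with $Q=Q(\tilde B,g)$,*
$$Y=\sum_{d\in\mathbb N^m}\operatorname{ch}V(Q,d)\;M(g+\tilde Bd).$$
*Only finitely many terms are nonzero, and $L^i:V(Q,d)^{-i}\to V(Q,d)^{i}$ is bijective for all $d$ and all $i\ge0$.*

This formula and its proof are the contribution of the paper. Theorem 1 follows at once. The proof is a direct comparison of the spaces $V(Q,d)$ across one mutation. It uses no moduli spaces, sheaves, categorification or scattering diagrams, and it assumes neither sign-coherence nor the Laurent phenomenon.

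### 1.4. Sources of the ideas

After division by Vandermonde determinants, our polynomials lie in the spherical part of the Kontsevich–Soibelman shuffle algebra [KS] of a framed quiver. Gaiotto, Grygoryev and Li [GGL] proposed the spherical part as a conjectural substitute for the cohomological Hall algebra with potential. Residue pairings on shuffle algebras, and quotients by their kernels, appear in Neguț's work [N1, N2].

Section 4 is modelled on reflections of Nichols algebras [H] and on the Grassmannian duality underlying Seiberg-like duality [BPZ]. Fixing the cluster monomial and mutating the reference seed is the strategy of [DWZ]. In rank one our argument is the classical $\mathfrak{sl}_2$ proof that Gaussian coefficients are unimodal; see [P]. No result of these papers is used.

## 2. Lefschetz spaces

Let $V$ be a finite-dimensional $\mathbb Z$-graded complex vector space with an operator $L$ of degree $2$. We call this grading the *weight*. Say that $V$ is *Lefschetz* if $L^i:V^{-i}\to V^i$ is bijective for all $i\ge0$.

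Equivalently, $V$ is a direct sum of Jordan strings of $L$ centred at weight $0$. In other words, the grading and $L$ are the weight grading and raising operator of an $\mathfrak{sl}_2$-module. We need three facts.

- **(L1)** The character of a Lefschetz space is a sum of quantum integers $[h]$ with $h\ge1$.
- **(L2)** Tensor products and exterior powers of Lefschetz spaces are Lefschetz, with $L$ acting by the Leibniz rule.
- **(L3)** In a short exact sequence of graded $\mathbb C[L]$-modules, if two terms are Lefschetz then so is the third.

The first two follow from the $\mathfrak{sl}_2$ description. The third is the snake lemma applied to $L^i$.

For $e\ge0$, let $U_e$ have basis $\mu_0,\dots,\mu_{e-1}$, where $\mu_i$ has weight $2i+1-e$ and $L\mu_i=(i+1-e)\mu_{i+1}$. This space is Lefschetz, and $\operatorname{ch}\bigwedge^jU_e={e\brack j}$.

## 3. The spaces $V(Q,d)$

Fix $Q$ and $d$. Put $d_0=1$ and $|d|=d_1+\dots+d_m$. Let $A$ be a set with $d_i$ points of *colour* $i$ for each $0\le i\le m$, and let $o$ be the point of colour $0$. If $\alpha,\beta\in A$ have colours $i,j$, put $a_{\alpha\beta}=[b_{ij}]_+$. Think of this as the number of arrows $\alpha\to\beta$.

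Let $R=\mathbb C[x_\alpha:\alpha\ne o]$ and set $x_o=0$. The group $\mathfrak S$ of colour-preserving permutations of $A$ acts on $R$. For any $\mathfrak S$-module $X$, let $X^-$ be the subspace on which $\mathfrak S$ acts by the sign character.

An *order* is a bijection $w:A\to\{0,\dots,|d|\}$ with $w(o)=0$. Define
$$\Delta=\prod_{(\alpha,\beta)}(x_\beta-x_\alpha)^{a_{\alpha\beta}},\qquad Z_w=\prod_{w(\alpha)>w(\beta)}(x_\beta-x_\alpha)^{a_{\alpha\beta}},\qquad J=\sum_wZ_wR,$$
where $(\alpha,\beta)$ runs over ordered pairs of distinct points. Thus $\Delta$ has one factor for each arrow, and $Z_w$ has one for each arrow that points backwards in $w$. The polynomial $\Delta$ and the ideal $J$ are $\mathfrak S$-invariant. A homogeneous $F\in J$ is given the weight
$$\operatorname{wt}F=2\deg F+|d|-\deg\Delta.\tag{3}$$

If $\varphi$ is a rational function with poles only on hyperplanes $x_\alpha=x_\beta$, put
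$$\oint_w\varphi=\int_{|x_\alpha|=w(\alpha)}\varphi\prod_{\alpha\ne o}\frac{dx_\alpha}{2\pi\sqrt{-1}}.$$

**Lemma 3.** *There is a unique bilinear form on $J$ such that*
$$\langle F,G\rangle=\oint_w\frac{FG}{\Delta}\qquad\text{for }F\in Z_wR,\ G\in J.$$
*It is symmetric, it satisfies $\langle fF,G\rangle=\langle F,fG\rangle$ for $f\in R$, and it pairs weight $i$ only with weight $-i$.*

*Proof.* Let $F\in Z_wR$ and $G\in Z_{w'}R$. Then $FG/\Delta$ can have a pole on $x_\alpha=x_\beta$ only if $w$ and $w'$ order $\alpha,\beta$ in the same way. The tori with radii $(1-t)w(\alpha)+tw'(\alpha)$, $0\le t\le 1$, therefore avoid the poles. By Cauchy's theorem, $\oint_wFG/\Delta=\oint_{w'}FG/\Delta$.

Now let $F=\sum F_w$ and $G=\sum G_w$ with $F_w,G_w\in Z_wR$. We obtain
$$\sum_w\oint_w\frac{F_wG}{\Delta}=\sum_{w'}\oint_{w'}\frac{FG_{w'}}{\Delta}.$$
The left side does not depend on the decomposition of $G$, and the right side does not depend on that of $F$. This defines the form and proves the first two properties. For the third, rotate all variables by a common phase. This shows that a homogeneous function has integral zero unless its degree is $-|d|$. ∎

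**Definition.** $V(Q,d)=J^-/\mathrm{rad}$, where $\mathrm{rad}$ is the radical of the form restricted to $J^-$.

The weight spaces of $J$ are finite-dimensional and the weights are bounded below. In $V(Q,d)$, the spaces of weights $i$ and $-i$ are dual. Hence $V(Q,d)$ is finite-dimensional. By (3), all its weights have the same parity.

Define
$$L=\delta+\lambda,\qquad \delta=\sum_{\alpha\ne o}x_\alpha^2\frac{\partial}{\partial x_\alpha},\qquad\lambda=\sum_\beta\Big(1-\sum_\alpha a_{\alpha\beta}\Big)x_\beta .$$
This operator commutes with $\mathfrak S$ and raises weights by $2$. Since
$$\delta(x_\beta-x_\alpha)=(x_\alpha+x_\beta)(x_\beta-x_\alpha),\tag{4}$$
it preserves each ideal $Z_wR$, and $\delta\Delta/\Delta$ is an invariant linear polynomial. The identity $\oint_w\sum_\alpha\partial_{x_\alpha}(x_\alpha^2FG/\Delta)=0$ gives
$$\langle LF,G\rangle+\langle F,LG\rangle=\Big\langle F,\Big(2\lambda-2\sum_\alpha x_\alpha+\frac{\delta\Delta}{\Delta}\Big)G\Big\rangle .$$
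So $L$ preserves the radical and acts on $V(Q,d)$.

**Lemma 4.** *We have $V(Q,0)=\mathbb C$ in weight $0$. If $b_{i0}\ge0$ for all $i$, then $V(Q,d)=0$ for all $d\ne0$.*

*Proof.* The first claim is clear. For the second, let $F\in Z_wR$ and $w(\alpha)=1$. No arrow leaves $o$. Hence, with the other variables on their circles, $FG/\Delta$ is holomorphic in $x_\alpha$ on the disc $|x_\alpha|\le1$. The form is therefore zero. ∎

**Examples.** If $m=1$, $b_{01}=e\ge0$ and $d=r$, then $V(Q,d)=\bigwedge^r(\mathbb C[z]/z^e)=\bigwedge^rU_e$.

If $m=2$, $b_{01}=b_{12}=2$, $b_{20}=1$ and $d=(1,1)$, then $\Delta=-x_1^2(x_2-x_1)^2x_2$ and $J=(x_2)$. The space $V(Q,d)$ has basis $x_2$ and $Lx_2=-x_1x_2$, and its character is $[2]$.

## 4. One mutation

Let $Q'$ be the mutation (2) of $Q$ at $k\in\{1,\dots,m\}$. Fix $d_i$ for all $i\ne k$. Write $V_r$ and $V'_r$ for $V(Q,d)$ and $V(Q',d)$ with $d_k=r$, and set both to zero for $r<0$. Put
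$$p=\sum_{i\ne k}[b_{ik}]_+d_i,\qquad n=\sum_{i\ne k}[b_{ki}]_+d_i,$$
where the sums run over $0\le i\le m$. Exchanging $Q$ and $Q'$ exchanges $p$ and $n$.

**Proposition 5.** *We have $V_r=0$ for $r>p$, and $V'_s=0$ for $s>n$. Suppose that $e=p-n\ge0$. Then there are graded $L$-stable subspaces*
$$V_r=\mathcal F^0\supseteq\mathcal F^1\supseteq\dots\supseteq\mathcal F^{e+1}=0$$
*and isomorphisms of graded $\mathbb C[L]$-modules*
$$\mathcal F^j/\mathcal F^{j+1}\cong\textstyle\bigwedge^jU_e\otimes V'_{n-r+j}.$$

The proof has four steps. We integrate out the variables of colour $k$, split off $U_e$, show that two lattices are dual, and apply the Hodge star.

**Notation.** For the rest of this section, $A,R,\mathfrak S,\Delta,Z_w,\lambda$ and $\oint_w$ refer to the points of colour different from $k$, that is, to the case $d_k=0$. The variables of colour $k$ are $z_1,\dots,z_r$. Primes on these objects refer to $Q'$. Let $K$ be the fraction field of $R$.

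Write $a_{\alpha k}=[b_{ik}]_+$ and $a_{k\alpha}=[b_{ki}]_+$ when $\alpha$ has colour $i$, and put
$$P(z)=\prod_{\alpha\in A}(z-x_\alpha)^{a_{\alpha k}},\qquad N(z)=\prod_{\beta\in A}(z-x_\beta)^{a_{k\beta}}.$$
These polynomials are monic of degrees $p$ and $n$, $\mathfrak S$-invariant, and coprime in $K[z]$. Let $\sigma_P,\sigma_N$ be the sums of their roots, counted with multiplicity. Let $\operatorname{Res}_P$ denote the sum of the residues in $z$ at the distinct roots of $P$, and similarly for $N$. Extend $\delta$ to $K(z)$ by $\delta z=z^2$. By (4),
$$\delta P=(pz+\sigma_P)P,\qquad\delta N=(nz+\sigma_N)N.\tag{5}$$

### Step 1. Integrating out the colour $k$

Define a $K$-vector space with a symmetric bilinear form and an operator:
$$H=K[z]/(P),\qquad(u,\tilde u)=\operatorname{Res}_P\frac{u\tilde u}{PN},\qquad\nabla=\delta+(1-p)z-\sigma_N .$$
The operator $\nabla$ descends to $H$ by (5). It satisfies $\nabla(fu)=(\delta f)u+f\nabla u$ for $f\in K$. Extend the form to $\bigwedge^r_KH$ by determinants, and extend $\nabla$ by the Leibniz rule, with $\nabla=\delta$ on $\bigwedge^0H=K$. For an $R$-submodule $X\subset H$, let $\bigwedge^rX$ denote the $R$-span of the $r$-fold wedge products of its elements.

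Given an order $w$ of $A$, list the linear factors of $PN$, with repetition, as $f_1,\dots,f_{p+n}$, following the order of their roots in $w$. Let $P_{>t}$ be the product of those $f_s$ with $s>t$ that divide $P$. Define $N_{\le t}$, $P_{[s,t]}$ and so on in the same way. Put
$$\zeta_t=N_{\le t}P_{>t}\qquad(0\le t\le p+n),$$
so that $\zeta_0=P$ and $\zeta_{p+n}=N$. Let $I_w\subset R[z]$ be the ideal generated by the $\zeta_t$, and let $\bar I_w$ be its image in $H$. Set
$$\mathcal J_r=\sum_wZ_w\textstyle\bigwedge^r\bar I_w\ \subset\ \bigwedge^rH.$$

**Claim.** *We have $V_r=\mathcal J_r^-/\mathrm{rad}$, where the form, operator and weight are*
$$\langle\xi,\eta\rangle=\oint_w\frac{(\xi,\eta)}{\Delta}\qquad\big(\xi\in Z_w\textstyle\bigwedge^r\bar I_w,\ \eta\in\mathcal J_r\big),\tag{6}$$
$$L=\lambda+\nabla,\qquad\operatorname{wt}\xi=2\deg\xi+r(1-p-n)+|A|-1-\deg\Delta.\tag{7}$$
*Here $\deg$ is the total degree in the $x$ and $z$ variables.*

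*Proof.* Identify $\bigwedge^r_RR[z]$ with the polynomials that are alternating in $z_1,\dots,z_r$, by $u_1\wedge\dots\wedge u_r=\det(u_a(z_b))$.

An order of all the points is obtained from an order $w$ of $A$ by inserting $z_1,\dots,z_r$ somewhere after $o$. Suppose that $t_a$ of the factors $f_t$ have roots preceding $z_a$. Then the generator attached to this order and the denominator of the form are
$$\pm Z_w\prod_a\zeta_{t_a}(z_a)\qquad\text{and}\qquad(-1)^{nr}\Delta\prod_aP(z_a)N(z_a).$$
The $t_a$ can be chosen independently, and every $t$ that ends a run of equal factors can occur. The remaining $\zeta_t$ contribute nothing further to $\bar I_w$. Indeed, $\zeta_0$ vanishes in $H$, and a $\zeta_t$ inside a run is a multiple of the $\zeta$ at one of the two ends of that run. Antisymmetrizing, we see that the $z$-alternating part of the ideal $J$ maps onto $\mathcal J_r$ under reduction modulo $P$. By averaging over $\mathfrak S$, the fully alternating part maps onto $\mathcal J_r^-$.

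Next let $u_a\in\zeta_{t_a}R[z]$. Then $u_a/(PN)$ is a polynomial divided by $P_{\le t_a}N_{>t_a}$. On the torus of the corresponding order, the circle of $z_a$ encloses all roots of $P_{\le t_a}$ and no root of $N_{>t_a}$. So, for any $\tilde u\in R[z]$, integrating $u_a\tilde u/(PN)$ over this circle gives $(u_a,\tilde u)$.

Apply this to each of the $r!$ terms of $Z_w\det(u_a(z_b))$, and then move the remaining radii to $w(\alpha)$ without changing their order. The form of Lemma 3 becomes $(-1)^{nr}r!$ times (6). In particular, it factors through reduction modulo $P$ in the second argument, and hence in both by symmetry. So (6) is well defined, and the two quotients by the radical agree.

Finally, the linear term of the full operator $L$ is $\lambda+\sum_a\big((1-p)z_a-\sigma_N\big)$, and the full denominator has degree $\deg\Delta+r(p+n)$. This gives (7). ∎

The Claim applies equally to $Q'$, for which $P$ and $N$ change places. The corresponding data are
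$$H'=K[z]/(N),\qquad(u,\tilde u)'=\operatorname{Res}_N\frac{u\tilde u}{PN},\qquad\nabla'=\delta+(1-n)z-\sigma_P,$$
$$\zeta'_t=P_{\le t}N_{>t}=PN/\zeta_t,\qquad\mathcal J'_s=\sum_wZ'_w\textstyle\bigwedge^s\bar I'_w .$$
Since $\dim H=p$ and $\dim H'=n$, the first sentence of Proposition 5 follows. From now on assume $e=p-n\ge0$.

### Step 2. Splitting off $U_e$

Identify $H$ and $H'$ with the polynomials in $z$ of degree less than $p$ and less than $n$, respectively. Let $U$ be the $\mathbb C$-span of $\mu_i=z^iN$ for $0\le i<e$. The ideal $I_w$ contains the monic polynomials $P$ and $N$. Division with remainder therefore gives
$$H=KU\oplus H',\qquad\bar I_w=RU\oplus E_w,$$
where $E_w$ is the image of $I_w$ in $H'=K[z]/(N)$. Consequently
$$\mathcal J_r=\bigoplus_j\textstyle\bigwedge^j_{\mathbb C}U\otimes_{\mathbb C}\mathcal E_{r-j},\qquad\text{where }\ \mathcal E_s=\displaystyle\sum_wZ_w\textstyle\bigwedge^sE_w.\tag{8}$$
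The group $\mathfrak S$ fixes $U$ pointwise. Give $\mathcal E_s\subset\mathcal J_s$ the restricted form and weight, and put $W_s=\mathcal E_s^-/\mathrm{rad}$.

*The form.* The sum of all finite residues of a rational function is its coefficient of $z^{-1}$ at infinity. This has three consequences.

1. For $u\in H'$ we have $(\mu_i,u)=\operatorname{Res}_P(z^iu/P)=0$, since $\deg_z(z^iu)\le p-2$.
2. For $u,\tilde u\in H'$ we have $(u,\tilde u)=-(u,\tilde u)'$, since $\deg_z(u\tilde u)\le p+n-2$.
3. The element $(\mu_i,\mu_j)=\operatorname{Res}_P(z^{i+j}N/P)$ lies in $R^{\mathfrak S}$. It is $0$ for $i+j<e-1$ and $1$ for $i+j=e-1$. So the Gram matrix of $U$, and hence that of each $\bigwedge^jU$, is invertible over $R^{\mathfrak S}$.

By the first of these, the summands of (8) are orthogonal, and on each of them
$$\langle\mu\otimes\xi,\ \tilde\mu\otimes\eta\rangle=\langle(\mu,\tilde\mu)\xi,\ \eta\rangle.$$
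The radical of $\mathcal E_s^-$ is an $R^{\mathfrak S}$-module. Inverting the Gram matrix therefore shows that the radical of $\bigwedge^jU\otimes\mathcal E_s^-$ is $\bigwedge^jU\otimes\mathrm{rad}(\mathcal E_s^-)$. Thus
$$V_r=\bigoplus_j\textstyle\bigwedge^jU\otimes W_{r-j}.\tag{9}$$

*The weight and the operator.* By (7), wedging with $\mu_i$ adds $2(n+i)+1-p-n=2i+1-e$ to the weight. By (5), $\nabla\mu_i=(i+1-e)z\mu_i$. So $(U,\nabla)$ is the Lefschetz space $U_e$.

On $K[z]$, the operator $\nabla$ preserves the ideal $(N)$ and the polynomials of degree less than $p$. It therefore acts on $H'=K[z]/(N)$, and this is the action induced on $H/KU$. From now on, $\nabla$ on $H'$ means this quotient action.

Since $KU$ is $\nabla$-stable, the sum of the terms of (8) with index at least $j$ is $L$-stable. On the $j$th successive quotient, $L$ acts as $\nabla\otimes1+1\otimes(\lambda+\nabla)$. Let $\mathcal F^j$ be the corresponding sum in (9). It remains to construct a graded isomorphism
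$$(W_s,\ \lambda+\nabla)\ \cong\ (V'_{n-s},\ \lambda'+\nabla').\tag{10}$$
Both sides vanish unless $0\le s\le n$. The rest of the proof takes place in the exterior algebra of $H'$.

### Step 3. The lattices $E_w$ and $\bar I'_w$ are dual

Fix $w$. In this step, $s$ and $t$ run over the $n$ indices for which the factor $f_s$ or $f_t$ divides $N$. Put
$$u_s=\zeta_{s-1}=N_{<s}P_{>s},\qquad u'_s=\zeta'_s=P_{<s}N_{>s}.$$

If $f_i$ divides $P$, then $\zeta_{i-1}=f_i\zeta_i$. If $f_i$ divides $N$, then $\zeta_i=f_i\zeta_{i-1}$, so $R[z]\zeta_{i-1}=R\zeta_{i-1}+R[z]\zeta_i$. Descending induction from $\zeta_{p+n}=N$ shows that the $u_s$ span $E_w$ over $R$. In the same way, ascending induction from $\zeta'_0=N$ shows that the $u'_s$ span $\bar I'_w$.

Now $(u_s,u'_t)'=\operatorname{Res}_N(\zeta_{s-1}/\zeta_t)$, and
$$\frac{\zeta_{s-1}}{\zeta_t}=\begin{cases}N_{(t,s)}/P_{(t,s)}&\text{if }t<s,\\ 1/f_s&\text{if }t=s,\\ P_{[s,t]}/N_{[s,t]}&\text{if }t>s.\end{cases}$$
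In the first case the residue sum is $0$, and in the second it is $1$. In the third it is the coefficient of $z^{-1}$ at infinity, which lies in $R$. So the matrix of pairings is unitriangular over $R$. It follows that $(\ ,\ )'$ is nondegenerate, and that $E_w$ and $\bar I'_w$ are the $R$-spans of dual bases of $H'$.

We also need the determinants of these lattices. Put $h_{\alpha\beta}=a_{\alpha k}a_{k\beta}$ and
$$\omega=1\wedge z\wedge\dots\wedge z^{n-1},\qquad D=\prod_{(\alpha,\beta)}(x_\beta-x_\alpha)^{h_{\alpha\beta}},\qquad D_w=\prod_{w(\alpha)>w(\beta)}(x_\beta-x_\alpha)^{h_{\alpha\beta}}.$$
The polynomials $N_{<s}$ are monic of degrees $0,\dots,n-1$, so they form a basis of $H'$ with wedge product $\omega$. Let $\rho_s$ be the root of $f_s$. Then $u_s\equiv P_{>s}(\rho_s)N_{<s}$ modulo $N_{\le s}$, so the $u_s$ are triangular in this basis with diagonal entries $P_{>s}(\rho_s)$. Likewise, the $u'_s$ are triangular in the basis $N_{>s}$ with diagonal entries $P_{<s}(\rho_s)$. Hence
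$$\textstyle\bigwedge_su_s=D_w\,\omega,\qquad\bigwedge_su'_s=\pm(D/D_w)\,\omega,\qquad(\omega,\omega)'=\pm1/D.\tag{11}$$
The last identity follows from the first two, because the matrix of pairings has determinant $1$.

### Step 4. The Hodge star

The mutation rule (2) says precisely that
$$\gamma_{\alpha\beta}=a_{\alpha\beta}+h_{\alpha\beta}-a'_{\alpha\beta}$$
is symmetric in $\alpha$ and $\beta$. It counts the 2-cycles cancelled by the mutation, and it vanishes when $\alpha,\beta$ have the same colour. Let
$$C=\prod(x_\beta-x_\alpha)^{\gamma_{\alpha\beta}},$$
where the product is over pairs in which $\alpha$ has smaller colour than $\beta$. Then $C$ is $\mathfrak S$-invariant. Comparing exponents gives the first two identities below. The third follows from (4) and $\sum h_{\alpha\beta}x_\beta=p\sigma_N$.
$$Z_wD_w=\pm CZ'_w,\qquad\Delta D=\pm C^2\Delta',\qquad\lambda'=\lambda-p\sigma_N+\frac{\delta C}{C}.\tag{12}$$

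For $0\le s\le n$, define $K$-linear bijections $*,\Phi:\bigwedge^sH'\to\bigwedge^{n-s}H'$ by
$$(*\xi,\eta)'\,\omega=\xi\wedge\eta\quad\text{for all }\eta\in\textstyle\bigwedge^{n-s}H',\qquad\Phi=C^{-1}*.\tag{13}$$
The map $\Phi$ is independent of $w$. It is $\mathfrak S$-equivariant because $P$, $N$, $\omega$ and $C$ are invariant. We check that it respects the four structures involved in (10).

*Lattices.* Consider a wedge product of some of the basis vectors $u_t$ of $E_w$. By (11), the star sends it to $\pm D_w$ times the wedge product of the complementary dual basis vectors. By Step 3 and (12),
$$\Phi\big(Z_w\textstyle\bigwedge^sE_w\big)=Z'_w\bigwedge^{n-s}\bar I'_w\qquad\text{for every }w.\tag{14}$$
Hence $\Phi(\mathcal E_s)=\mathcal J'_{n-s}$.

*Forms.* We have $(*\xi,*\eta)'=(\xi,\eta)'/(\omega,\omega)'$, as one sees in an orthonormal basis over an algebraic closure of $K$. By Step 2, $(\xi,\eta)=(-1)^s(\xi,\eta)'$ on $\bigwedge^sH'$. Together with (11) and (12), this gives
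$$\frac{(\Phi\xi,\Phi\eta)'}{\Delta'}=\pm\frac{(\xi,\eta)}{\Delta},\tag{15}$$
with a sign independent of $\xi$ and $\eta$. For $\xi\in Z_w\bigwedge^sE_w$, (14) shows that the two forms (6) are computed on the same torus. So $\Phi$ preserves the form up to sign, and induces a bijection $W_s\to V'_{n-s}$.

*Weights.* All the data in (13) are homogeneous, so $\Phi$ shifts weights by a constant. By (7), if $\xi,\eta$ are homogeneous and $(\xi,\eta)\neq0$, then
$$\deg\frac{(\xi,\eta)}{\Delta}+|A|-1=\frac{\operatorname{wt}\xi+\operatorname{wt}\eta}{2}.$$
The same holds for $Q'$. By (15), the constant is $0$.

*Operators.* Let $u,\tilde u\in K[z]$ and $\varphi=u\tilde u/(PN)$. By (5),
$$\frac{(\nabla u)\tilde u+u(\nabla'\tilde u)}{PN}=\delta\varphi+2z\varphi=\sum_{\alpha\neq o}x_\alpha^2\,\partial_{x_\alpha}\varphi+\partial_z(z^2\varphi).$$
Taking residues commutes with $\partial_{x_\alpha}$ and kills $z$-derivatives. Therefore
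$$\delta\big((u,\tilde u)'\big)=(\nabla u,\tilde u)'+(u,\nabla'\tilde u)',$$
and the same identity holds on exterior powers.

Next, $\nabla z^i=(i+1-p)z^{i+1}-\sigma_Nz^i$, and $z^n\equiv\sigma_Nz^{n-1}+(\text{lower terms})$ modulo $N$. Hence
$$\nabla\omega=\big((n-p)\sigma_N-n\sigma_N\big)\omega=-p\sigma_N\,\omega.$$
This also holds for $n=0$, when $\omega=1$ and $\sigma_N=0$. Applying $\nabla$ to the identity defining $*$ gives
$$(\nabla'{*\xi},\eta)'+(*\xi,\nabla\eta)'-p\sigma_N(*\xi,\eta)'=(*\nabla\xi,\eta)'+(*\xi,\nabla\eta)'.$$
Thus $*\nabla=(\nabla'-p\sigma_N)*$. By the last identity in (12),
$$(\lambda'+\nabla')\Phi=C^{-1}\Big(\lambda'-\frac{\delta C}{C}+\nabla'\Big)*=C^{-1}(\lambda-p\sigma_N+\nabla')*=\Phi(\lambda+\nabla).$$

This proves (10), and with it Proposition 5. ∎

**Corollary 6.** *All the $V_r$ are Lefschetz if and only if all the $V'_s$ are. All the $V_r$ vanish if and only if all the $V'_s$ do. If $e=p-n\ge0$, then*
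$$\operatorname{ch}V_r=\sum_{j=0}^e{e\brack j}\operatorname{ch}V'_{n-r+j}.\tag{16}$$

*Proof.* By symmetry we may assume $e\ge0$. Formula (16) and the statement about vanishing are immediate from Proposition 5. If all the $V'_s$ are Lefschetz, then so are all the $V_r$, by (L2) and (L3).

For the converse, use descending induction on $s$, starting from $V'_s=0$ for $s>n$. Proposition 5 with $r=n-s$ gives an exact sequence
$$0\to\mathcal F^1\to V_{n-s}\to V'_s\to0.$$
Here $\mathcal F^1$ is filtered by the spaces $\bigwedge^jU_e\otimes V'_{s+j}$ with $j\ge1$, so it is Lefschetz by induction. By (L3), so is $V'_s$. ∎

## 5. Proof of the theorems

Let $(M',\tilde B')$ be the mutation of $(M,\tilde B)$ at $k$. We first recall the standard expansion of $M'(y)$ when $y_k=e\ge0$:
$$M'(y)=\sum_{j=0}^e{e\brack j}\,M\big(y-2e\varepsilon_k+e[-b^k]_++jb^k\big).\tag{17}$$
To verify it, put $c=-\varepsilon_k+[-b^k]_+$ and $\bar y=y-e\varepsilon_k$. Then $M'(\varepsilon_k)=M(c)+M(c+b^k)$, and $\Lambda(b^k,c)=-1$ by (1). The quantum binomial theorem gives
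$$M'(e\varepsilon_k)=\sum_j{e\brack j}M(ec+jb^k).$$
By (1) again, $\kappa=\Lambda(\bar y,ec+jb^k)$ is independent of $j$. So $M'(\bar y)=M(\bar y)$ commutes with $M'(e\varepsilon_k)$ up to the factor $v^{2\kappa}$. Hence $M'(y)=v^{-\kappa}M(\bar y)M'(e\varepsilon_k)$, which is (17).

**Proof of Theorem 2.** In a seed where $Y=M(g)$ with $g_1,\dots,g_m\ge0$, the theorem is Lemma 4. It therefore suffices to pass from a seed $(M,\tilde B)$, where the theorem holds with the vector $g$, to its mutation at $k$.

Regard $g$ as column $0$ of the matrix $(g\mid\tilde B)$, and let $(g'\mid\tilde B')$ be the mutation of this matrix by (2). Then $Q'=Q(\tilde B',g')$ is the mutation of $Q=Q(\tilde B,g)$.

Fix $d_i$ for $i\ne k$, and use the notation $p,n,V_r,V'_s$ of Section 4. Let $y(r)=g+\tilde Bd$ with $d_k=r$, and let $y'(s)=g'+\tilde B'd$ with $d_k=s$. We claim that
$$\sum_r\operatorname{ch}V_r\;M(y(r))=\sum_s\operatorname{ch}V'_s\;M'(y'(s)).\tag{18}$$
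Both sums are finite by Proposition 5. Since mutation is an involution, the claim is symmetric in the two seeds, and we may assume $e=p-n\ge0$.

We have $y(r)_k=-e$ and $y'(s)_k=e$. For $i\ne k$, rule (2) gives
$$y'(s)_i=y(0)_i+n[b_{ik}]_+-p[-b_{ik}]_+-sb_{ik}=y(n-s)_i-e[-b_{ik}]_+.$$
So (17) reads
$$M'(y'(s))=\sum_j{e\brack j}M\big(y(n-s+j)\big).$$
Substitute this into the right side of (18) and apply (16). This proves the claim.

Now let the $d_i$ with $i\ne k$ vary. By Corollary 6 and the first sentence of Proposition 5, only finitely many $V(Q',d)$ are nonzero, and all of them are Lefschetz. Summing (18) gives
$$Y=\sum_d\operatorname{ch}V(Q',d)\,M'(g'+\tilde B'd),$$
which completes the induction. ∎

**Proof of Theorem 1.** By (1), the columns of $\tilde B$ are linearly independent. So in Theorem 2 each nonzero coefficient $a_y$ is the character of a single Lefschetz space $V(Q,d)$. By (L1), it is a sum of quantum integers. By (3), its exponents all have the same parity. If $v^h$ is the highest power that occurs, then $v^{-h}$ is the lowest, and $b(q)=v^ha_y(v)$ is a polynomial in $\mathbb N[q]$ of degree $h$. ∎

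## References

[BPZ] F. Benini, D. S. Park, P. Zhao, *Cluster algebras from dualities of 2d $\mathcal N=(2,2)$ quiver gauge theories*, Comm. Math. Phys. 340 (2015).

[BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005).

[D] B. Davison, *Positivity for quantum cluster algebras*, Ann. of Math. 187 (2018); arXiv:1601.07918.

[DM] B. Davison, T. Mandel, *Strong positivity for quantum theta bases of quantum cluster algebras*, Invent. Math. 226 (2021); arXiv:1910.12915.

[DMSS] B. Davison, D. Maulik, J. Schürmann, B. Szendrői, *Purity for graded potentials and quantum cluster positivity*, Compos. Math. 151 (2015).

[DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II: Applications to cluster algebras*, J. Amer. Math. Soc. 23 (2010).

[E] A. I. Efimov, *Quantum cluster variables via vanishing cycles*, arXiv:1112.3601.

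[FL] J. Fei, T. Liu, *Common crystal lattices and upper global bases for quantum cluster algebras*, arXiv:2611.38705.

[GGL] D. Gaiotto, N. Grygoryev, W. Li, *Categories of line defects and cohomological Hall algebras*, arXiv:2406.07134.

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

[H] I. Heckenberger, *The Weyl groupoid of a Nichols algebra of diagonal type*, Invent. Math. 164 (2006).

[KQ] Y. Kimura, F. Qin, *Graded quiver varieties, quantum cluster algebras and dual canonical basis*, Adv. Math. 262 (2014).

[KS] M. Kontsevich, Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011).

[LS] K. Lee, R. Schiffler, *Positivity for cluster algebras*, Ann. of Math. 182 (2015).

[N1] A. Neguț, *Quantum loop groups for arbitrary quivers*, arXiv:2209.09089.

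[N2] A. Neguț, *Category O for quantum loop algebras*, arXiv:2501.00724.

[P] R. A. Proctor, *Solution of two difficult combinatorial problems with linear algebra*, Amer. Math. Monthly 89 (1982).

[T] Q. Tang, *Quantum Laurent positivity in rank three*, arXiv:2609.30387.
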